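\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}_0}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\td}{\widetilde}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Clifford modules, matrix factorizations and Prym varieties]{Modules over even Clifford algebras, matrix factorizations and Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

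\begin{abstract}
For a conic fibration over $\PP^2$, a theorem of J.~C.~Lee compares the modules over the even Clifford algebra that are supported on lines or conics with the divisors that define special subvarieties of the Prym variety. We give a short proof, by observing that both objects are locally a decomposition of the same finite scheme. The proof gives an isomorphism over the whole locus of smooth curves. We also determine when the moduli space has further components over the singular conics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The intermediate Jacobian of a smooth cubic threefold, which Clemens and Griffiths \cite{CG} used to prove irrationality, can be described in two ways after projecting from a line. It is the Prym variety of the resulting conic fibration \cite{Mum74}. By the work of Lahoz, Macr\`i and Stellari \cite{LMS}, it is also birational to a moduli space of modules over the sheaf of even Clifford algebras $\B$ studied by Kuznetsov \cite{Kuz}. Lee \cite{Lee} found a direct link between the two descriptions which makes no reference to the cubic. The purpose of this paper is to give a simpler proof of Lee's theorem.

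Let $Q\to\PP^2$ be a conic fibration with simple degeneration, so that no fiber is a double line and the discriminant curve $\Delta$ is smooth. The lines in the singular fibers form an \'etale double cover $\pi:\td\Delta\to\Delta$. As is implicit in speaking of its Prym variety, $\td\Delta$ is taken to be connected; hence $k:=\deg\Delta\geq3$. Let $d=1,2$. The effective divisors on $\td\Delta$ whose push-forward is cut out by a curve of degree $d$ form a scheme $W_d$ with two connected components $W_d^0$ and $W_d^1$. Their images in the Prym variety are the special subvarieties of Welters \cite{Wel} and Beauville \cite{Bea}.

On the other side, let $\M_{d,e}$ be the moduli space of semistable $\B$-modules with Chern character $(0,2d,e)$. Each such module has support $2C$ for a curve $C$ of degree $d$. We write $\M^\circ_{d,e}$, $W_d^\circ$ and $W_d^{i,\circ}$ for the open subschemes on which the curve of degree $d$ is smooth.

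\begin{thm}[{cf.\ \cite[Theorem 1.1]{Lee}}]\label{main}
For $d=1,2$ and $e\in\Z$ there are an index $i\in\{0,1\}$ and isomorphisms
\[
\Phi:\M^\circ_{d,e}\xrightarrow{\ \sim\ }W_d^{i,\circ},\qquad
\Phi:\M^\circ_{d,e+1}\xrightarrow{\ \sim\ }W_d^{1-i,\circ}.
\]
Consequently:
\begin{enumerate}
\item $\M^\circ_{d,e}$ is birational to a connected component of $W_d$.
\item Whenever $\M^\circ_{d,e}$ is birational to one component, $\M^\circ_{d,e+1}$ is birational to the other. The birational type is determined by $d$ and the parity of $e$.
\end{enumerate}
\end{thm}

The birational equivalence proved in \cite{Lee} is an isomorphism over some dense open subset of $|\OO_{\PP^2}(d)|$, so it is contained in Theorem \ref{main}. For $d=1$ all curves are smooth, and we get an isomorphism $\M_{1,e}\cong W_1^i$. For $d=2$ the result is stated in \cite{Lee} for $\M_{2,e}$, but possible components lying over the singular conics are not discussed there. The following complement shows that in general they have to be excluded from the statement.

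\begin{thm}\label{dense}
Let $m$ be the largest integer with $m\leq k$ and $m\equiv e \pmod 2$.
\begin{enumerate}
\item If $m\leq5$, then $\M^\circ_{2,e}$ is dense, so the whole of $\M_{2,e}$ is birational to $W_2^i$.
\item If $m\geq6$, then $\M_{2,e}$ has an irreducible component of dimension at least $m-1$ which does not meet $\M^\circ_{2,e}$.
\end{enumerate}
\end{thm}

The idea of the proof of Theorem \ref{main} is as follows. Let $t$ and $f$ be local equations of $\Delta$ and $C$. Locally, a module of rank 2 on $C$ is a factorization of $t|_C$ into two factors. A divisor on $\td\Delta$ lying over $C\cap\Delta$ is a factorization of $f|_\Delta$ into two factors, one for each sheet. Both amount to a decomposition of the finite scheme $C\cap\Delta$. The local modules glue because $H^2(C,\OO_C^*)=0$, and the result is unique up to $H^1(C,\OO_C^*)=\Z$.

The proof in \cite{Lee} follows \cite{LMS} in passing to an Azumaya algebra on a root stack. It then computes the fibers of the support map on cyclic covers, excludes three types of representations of the degenerate Clifford algebra, makes the fibers on both sides torsors under a group scheme, and checks equivariance. None of these steps is needed here, nor is transversality of $C$ and $\Delta$, and we use no result from \cite{Lee} or \cite{LMS}.

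Several ideas do come from earlier work. The map $\Phi$ extends the one defined by Lee, who also uses the quiver of Section \ref{local} for the fibers of $\B$ over $\Delta$ and observes that an elementary modification changes the component of $W_d$. Our local form of $\B$ is the standard one for an order with smooth ramification \cite{AM}, \cite{CI}, \cite[Section 2.2]{HR}; restrictions of such orders to curves are studied in \cite{BBG}. The gluing is the usual proof that a Riemann surface has trivial Brauer group. A geometric relation between rank 2 bundles on curves and the Prym variety of a conic bundle appears in \cite{Ili}. For cubic threefolds, the irreducibility of $\M_{d,-2d}$ is proved in \cite{LMS}.

Sections \ref{divisors}--\ref{correspondence} contain the complete proof of Theorem \ref{main}. Section \ref{singular} is needed only for Theorem \ref{dense}.

\subsection{Convention}
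Schemes are of finite type over $\CC$, and ``locally'' refers to the classical topology. A module is a coherent left $\B$-module, and $\Hom$ and $\Ext$ are taken over $\B$. Rank, degree and Chern character are those of the underlying sheaf. Families are flat, $Y_T$ means $Y\times T$, and a relative divisor is a relative effective Cartier divisor.

\section{Varieties of divisors}\label{divisors}

Put $L_d=\OO_{\PP^2}(d)|_\Delta$. Since $d<k$, restriction identifies $|\OO_{\PP^2}(d)|$ with $|L_d|$. By definition, $W_d$ is the inverse image of $|L_d|$ under the map of symmetric products $\td\Delta^{(dk)}\to\Delta^{(dk)}$. This is a finite surjection of smooth varieties, so $W_d\to|L_d|$ is finite and flat. In particular it is open, and $W_d^\circ$ is dense in $W_d$.

Let $\sigma$ be the involution of $\td\Delta$. The line bundles on $\td\Delta$ with norm $L_d$ form two translates of the Prym variety, which are interchanged by tensoring with $\OO(\sigma x-x)$ for any $x\in\td\Delta$ \cite[Lemma 1]{Mum71}. Their inverse images $W_d^0$ and $W_d^1$ are the connected components of $W_d$ \cite[Proposition 8.8]{Wel}. Thus a \emph{switch}
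\[
\td D\longmapsto \td D-x+\sigma x,\qquad x\in\td D,
\]
takes a point of one component to the other. Any two points in a fiber of $W_d\to|L_d|$ are joined by a sequence of switches.

A $T$-point of $W_d$ consists of a family of curves $C\subset\PP^2_T$ of degree $d$ and a relative divisor $\td D\subset\td\Delta_T$ with push-forward $D:=C\cap\Delta_T$. Locally $\td\Delta$ has two sheets, and $\td D$ is then an ordered decomposition $D=D'+D''$ into relative divisors on $\Delta_T$. We recall that this notion does not depend on the ambient curve (cf.\ \cite[Section 1.3]{KM}).

\begin{lem}\label{residual}
Let $D$ be a relative divisor on a smooth family of curves $Y\to T$. For closed subschemes $D',D''\subset D$ the following are equivalent:
\begin{enumerate}
\item $D'$ and $D''$ are relative divisors on $Y$, and $D=D'+D''$;
\item $D'$ is flat over $T$, and the ideal of $D''$ in $\OO_D$ is the annihilator of the ideal of $D'$.
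\end{enumerate}
In particular, if $C$ is smooth over $T$, then $C\cap\Delta_T$ has the same decompositions on $C$ as on $\Delta_T$.
\end{lem}

\begin{proof}
In both cases $D'$ is flat, so its ideal in $\OO_Y$ restricts to a principal ideal on each fiber. By Nakayama's lemma it is locally generated by one function $g'$, and the equation of $D$ factors as $g'g''$. Neither factor vanishes identically on a fiber, so both define relative divisors. The annihilator of $g'$ in $\OO_Y/(g'g'')$ is $(g'')$. Hence each condition says that $D''=\{g''=0\}$. The last assertion follows because (2) does not mention $Y$.
\end{proof}

\section{Modules over the even Clifford algebra}

\subsection{Local form of the conic fibration}\label{local}
The fibration is given by a quadratic form $q$ on a rank 3 bundle $F$, with values in a line bundle, which we trivialize locally. Since $q$ has rank at least 2 everywhere, it locally splits off a hyperbolic plane. So $F$ has a local frame $u,v,w$ with
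\[
q(xu+yv+zw)=xy+tz^2,
\]
where $t$ is an equation of $\Delta$ (a unit away from $\Delta$). In the Clifford algebra we have $u^2=v^2=0$, $uv+vu=1$ and $w^2=t$, and $w$ anticommutes with $u$ and $v$. The even part $\B$ has the basis
\[
e_+=uv,\qquad e_-=vu,\qquad \alpha=vw,\qquad \beta=wu.
\]
Here $e_\pm$ are orthogonal idempotents with sum 1, and
\[
\alpha=e_-\alpha e_+,\qquad \beta=e_+\beta e_-,\qquad \beta\alpha=te_+,\qquad\alpha\beta=te_-.
\]
Putting $M_\pm=e_\pm M$, we see that a module $M$ is locally the same thing as a diagram of coherent sheaves
\begin{equation}\label{mf}
M_+\ \underset{\beta}{\overset{\alpha}{\rightleftarrows}}\ M_-,\qquad \beta\alpha=t,\quad\alpha\beta=t.
\end{equation}
Away from $\Delta$ the arrows are invertible, and $M\mapsto M_+$ identifies modules with sheaves.

A point of $\td\Delta$ over $p$ is an isotropic plane $V\subset F|_p$. The products of two vectors of $V$ span a line in $\B|_p$, and these lines form a line subbundle $\mathcal N\subset\pi^*(\B|_\Delta)$. In our frame the two planes are $\langle v,w\rangle$ and $\langle u,w\rangle$, and $\mathcal N$ is spanned by $\alpha$ and $\beta$ respectively. We accordingly speak of the $\alpha$-sheet and the $\beta$-sheet of $\td\Delta$.

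\subsection{The moduli space}
We use Simpson's construction \cite[Theorem 4.7]{Sim}. The projective scheme $\M_{d,e}$ universally corepresents the functor of families of semistable modules, and its stable locus carries a universal family \'etale locally. In particular, for $T$ local Artinian, the $T$-points of the stable locus are the isomorphism classes of families of stable modules over $T$.

\begin{lem}\label{support}
A pure module $M$ with Chern character $(0,2d,e)$, $d\leq2$, has support cycle $2C$ for a curve $C$ of degree $d$. If $C$ is smooth, then $M$ is stable.
\end{lem}

\begin{proof}
As $M_+\cong M_-$ away from $\Delta$, a module has even multiplicity along every curve other than $\Delta$. Applied to submodules, this gives the second claim. For the first, suppose that $\Delta$ lies in the support. Since $k\geq3$, we must have $k=4$, and $M$ is a line bundle on $\Delta$. Then for each $p\in\Delta$ the $\B|_p$-module $M|_p$ is isomorphic to exactly one of the two fibers $\CC\alpha$, $\CC\beta$ of $\mathcal N$. This defines a section of $\pi$, although $\td\Delta$ is connected.
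\end{proof}

The support cycle varies algebraically in families \cite[Section 2.2]{LP}, so $\M^\circ_{d,e}$ is an open subscheme of the stable locus. Given a family of curves $C$ and local functions $a,b$ on $C$ with $ab=t$, let $M(a,b)$ denote the diagram \eqref{mf} with $M_\pm=\OO_C$, $\alpha=a$ and $\beta=b$.

\begin{lem}\label{normal}
Let $M$ be a family of modules in $\M^\circ_{d,e}$ over $T$. Its annihilator in $\OO_{\PP^2_T}$ defines a family $C$ of smooth curves of degree $d$, and $M$ is locally of the form $M(a,b)$.
\end{lem}

\begin{proof}
On each fiber, $M_+$ and $M_-$ are pure of multiplicity one along a smooth curve, so they are line bundles on that curve. By Nakayama's lemma, $M_\pm\cong\OO/I_\pm$ locally on $\PP^2_T$. These sheaves are flat over $T$, being summands of $M$. Multiplication by $t$ is injective on their fibers, and hence on the sheaves themselves. So $\alpha$ and $\beta$ are injective, which forces $I_+=I_-$.
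\end{proof}

\section{Moduli spaces of modules and varieties of divisors}\label{correspondence}

\subsection{Construction}
Let $M$ and $C$ be as in Lemma \ref{normal}, and let $D=C\cap\Delta_T$. The pull-back of $M$ to $\pi^{-1}(D)$ is a vector bundle on which $\mathcal N$ acts. Define $\td D\subset\pi^{-1}(D)$ as the zero scheme of this action. The definition is algebraic and commutes with base change.

For $M=M(a,b)$, the scheme $\td D$ is $\{a=0\}$ on the $\alpha$-sheet and $\{b=0\}$ on the $\beta$-sheet. Since $ab=t$, these two subschemes decompose $D$ on $C$. By Lemma \ref{residual} they also decompose it on $\Delta_T$. So $(C,\td D)$ is a $T$-point of $W_d^\circ$, and we obtain a morphism
\[
\Phi:\M^\circ_{d,e}\longrightarrow W^\circ_d .
\]
At a transversal point $p\in C\cap\Delta$ it selects the fiber of $\mathcal N$ that annihilates $M|_p$, which is the definition in \cite[Section 4.2]{Lee}.

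\begin{prop}\label{iso}
The morphism $\Phi:\M^\circ_{d,e}\sqcup\M^\circ_{d,e+1}\to W_d^\circ$ is an isomorphism.
\end{prop}

\begin{proof}
It suffices to show that $\Phi$ is bijective on $T$-points for every local Artinian $T$, since it is then \'etale and bijective. Fix a $T$-point $(C,\td D)$ of $W^\circ_d$. We look for all modules on $C$ with divisor $\td D$.

\emph{Local solutions.} By Lemma \ref{residual}, $\td D$ is locally a decomposition $D=D'+D''$ on $C$. Choose an equation $a$ of $D'$ on $C$. Then $M(a,t/a)$ is a solution. By Lemma \ref{normal} every solution has this form, and multiplying $a$ by a unit only rescales the generator of $M_-$. So any two solutions are locally isomorphic. An endomorphism of $M(a,b)$ is a pair of functions $(\phi_+,\phi_-)$ with $a\phi_+=a\phi_-$ and $b\phi_+=b\phi_-$, that is, with $\phi_+=\phi_-$. It follows that for any two solutions $M,M'$ on an open set, $N=\sHom(M,M')$ is a line bundle and $M'\cong M\otimes N$.

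\emph{Gluing.} Since $d\leq2$, the space $C$ is a thickening of $\PP^1$, and $\OO_C$ is an iterated extension of copies of $\OO_{\PP^1}$. The exponential sequence gives
\[
H^1(C,\OO_C^*)=H^2(\PP^1,\Z)=\Z,\qquad H^2(C,\OO_C^*)=H^3(\PP^1,\Z)=0.
\]
Cover the sphere by small round discs carrying solutions $M_i$. Their intersections are Stein and contractible, so $\OO_C^*$ has no higher cohomology on them. We can therefore choose isomorphisms $g_{ij}:M_j\to M_i$ on the overlaps. The products $g_{ij}g_{jl}g_{li}$ form a \v Cech 2-cocycle with values in $\OO_C^*$. It is a coboundary, so after rescaling the $g_{ij}$ the modules $M_i$ glue to a solution $M$. This module is algebraic by GAGA.

The global solutions are thus the modules $M\otimes N$, with $N\in\operatorname{Pic}(C)=\Z$. On the closed fiber $\ch_2(M\otimes N)=\ch_2(M)+2\deg N$, and $\ch_2(M)=\deg M-d^2$ is an integer. Hence exactly one solution has $\ch_2\in\{e,e+1\}$. It is stable by Lemma \ref{support}.
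\end{proof}

\subsection{The two components}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\epsilon,h:W_d^\circ\to\Z/2\Z$ by $\epsilon(\Phi(M))=\ch_2(M)$ and $h|_{W_d^{i,\circ}}=i$. Both functions are locally constant, the first by Proposition \ref{iso}.

We claim that a switch changes $\epsilon$. Let $x$ be a point of the divisor of $M$, say on the $\alpha$-sheet over $p$. Write $M=M(a,b)$ near $p$, and let $s$ be a coordinate on $C$ centered at $p$. Then $s$ divides $a$, so replacing $M_-$ by $sM_-$ near $p$ defines a submodule $M'\subset M$ of colength one. We have $M'\cong M(a/s,sb)$ near $p$. Thus $\Phi(M')$ is the switch of $\Phi(M)$ at $x$, and $\ch_2(M')=\ch_2(M)-1$, as claimed.

A switch also changes $h$, so $\epsilon-h$ is constant on the fibers of $W_d^\circ\to|L_d|$. This map is open and the space of smooth curves is connected, so $\epsilon-h$ is constant. Together with Proposition \ref{iso}, this gives the two isomorphisms.

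Statements (1) and (2) follow since $W^\circ_d$ is dense in $W_d$. For (2), note that if $\M^\circ_{d,e}$ is also birational to $W_d^{1-i}$, then the two components are birational to each other.
\end{proof}

\section{Modules on singular conics}\label{singular}

We prove Theorem \ref{dense} by counting parameters. We work in the stack $\mathcal S$ of semistable modules with Chern character $(0,4,e)$, so automorphisms count negatively.

\subsection{Modules of rank 4 on a line}
On a line transversal to $\Delta$, these are the familiar rank 2 parabolic bundles with weights $(0,\frac12)$. We treat all lines at once.

\begin{lem}\label{rankfour}
The modules annihilated by a linear form make up a locus of dimension at most $m-2$ in $\mathcal S$. If $m\geq3$, their image in $\M_{2,e}$ has dimension at least $m-1$.
\end{lem}

\begin{proof}
Let $M$ be such a module on a line $\ell$, and write $\ell\cap\Delta=\sum n_p\,p$. At each $p$ choose a frame of $F$ as in Section \ref{local} and a coordinate $s$ on $\ell$. The Smith normal form of $\alpha$ gives, near $p$,
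\[
M\cong M(s^j,t/s^j)\oplus M(s^{j+c_p},t/s^{j+c_p}),\qquad 0\leq j\leq j+c_p\leq n_p.
\]
By Proposition \ref{iso} there is a module $P\in\M_{1,0}\sqcup\M_{1,1}$ on $\ell$ isomorphic to the first summand near every $p$. Then $G=\sHom(P,M)$ is a rank 2 bundle on $\ell$. The maps from the first summand to the second are generated by $(1,s^{c_p})$. So $P\otimes G$ is a submodule of $M$, and $M$ is recovered by adjoining $s^{-c_p}P_-\otimes\lambda_p$ at each $p$, where $\lambda_p\subset G/s^{c_p}G$ is a free $\OO_\ell/(s^{c_p})$-submodule of rank one.

Put $c=\sum c_p\leq k$. We have $e=\deg M-2=2\deg P+2\deg G+c-2$, so $c\leq m$. The module $P$ depends on 2 parameters, the stack of rank 2 bundles on $\PP^1$ has dimension $-4$, and the $\lambda_p$ depend on $c$ parameters. The total is $c-2\leq m-2$.

Conversely, take $\ell$ transversal to $\Delta$ and a rank 2 module $P$ on $\ell$ with $2\deg P+m-2=e$. Choose the frames so that $\alpha$ is invertible on $P$. Take $G=\OO_\ell^2$, and general lines $\lambda_p\subset\CC^2$ at $m$ points of $\ell\cap\Delta$. These data define a module $M_\lambda$ as above.

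At the generic point of $\ell$ the algebra $\B$ is the full endomorphism algebra of $P$. So a nonzero proper saturated submodule of $M_\lambda$ is the saturation of $P\otimes A$, for a subbundle $A\cong\OO_\ell(-r)$ of $G$. Such subbundles depend on $2r+1$ parameters, so $A|_p=\lambda_p$ holds for at most $2r+1$ points. The submodule therefore has degree at most
\[
\deg P-2r+(2r+1)<\deg P+\tfrac m2=\tfrac12\deg M_\lambda,
\]
and $M_\lambda$ is stable. Since $\sHom(P,M_\lambda)=G$, the module determines $\lambda$ up to $\mathrm{PGL}_2$. This gives $m-3$ parameters, and $\ell$ gives two more.
\end{proof}

\subsection{Extensions}

\begin{lem}\label{ext}
Let $M_1,M_2$ be pure modules of rank 2 on lines $\ell_1,\ell_2$.
\begin{enumerate}
\item We have $\Ext^j(M_2,M_1)=0$ for $j>2$, and $\chi(M_2,M_1)=-1$.
\item If $\ell_1\neq\ell_2$, then $\Ext^2(M_2,M_1)=0$.
\item If $\ell_1=\ell_2$, $k\leq6$ and $\Hom(M_2,M_1(1))\neq0$, then $\ext^2(M_2,M_1)\leq2$.
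\end{enumerate}
\end{lem}

\begin{proof}
Write $M_2=M(a,b)$ locally. We can lift $a,b$ to the plane so that $f=ab-t$ is an equation of $\ell_2$. Indeed, if one of them is a unit we adjust the lift of the other, and if neither is a unit then $df=-dt\neq0$ at the point. Put $\xi=\alpha+\beta-be_+-ae_-$. Then
\[
e_+\xi=\beta-be_+,\qquad \beta\xi=te_+-a\beta,\qquad e_-\xi=\alpha-ae_-,\qquad\alpha\xi=te_--b\alpha,
\]
so right multiplication by $\xi$ gives a local resolution $0\to\B\to\B\to M_2\to0$. Hence $\sExt^j(M_2,M_1)=0$ for $j\geq2$. With $\mathcal E=\sExt^1(M_2,M_1)$ we get $\Ext^2(M_2,M_1)=H^1(\mathcal E)$, and the higher groups vanish. If $\ell_1\neq\ell_2$, then $\mathcal E$ has finite support, which proves (2).

The Euler characteristic is constant in families. By Theorem \ref{main} we may deform the modules until the lines are distinct and meet away from $\Delta$. Then $\sHom(M_2,M_1)=0$ and $\mathcal E$ has length one, as for the structure sheaves of two lines. This proves (1).

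For (3), the line bundle $H=\sHom(M_2,M_1(1))$ has degree at least 0. Letting the equation of the line act on an extension defines a map $\mu:\mathcal E\to H$, which is an isomorphism away from $\Delta$. Over $\CC[\delta]/(\delta^2)$, the module $M(a+\delta,b)$ on the curve $f+\delta b=0$ is a local self-extension of $M_2$ on which $f$ acts as $-\delta b$. Pushing it out along local maps $M_2\to M_1$ shows that the image of $\mu$ contains $bH$. It contains $aH$ for the same reason. At a point $p$ one of $a,b$ vanishes to order at most $n_p/2$, so the image is a line bundle of degree at least $-k/2\geq-3$. As $\ker\mu$ has finite support, $h^1(\mathcal E)\leq h^1(\OO_{\PP^1}(-3))=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
By Theorem \ref{main}, $\M^\circ_{2,e}$ has dimension 5, so its boundary has dimension at most 4. If $m\geq6$, Lemma \ref{rankfour} gives a locus of dimension at least $m-1\geq5$ outside $\M^\circ_{2,e}$. This proves (2).

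Now let $m\leq5$, so that $k\leq6$. Let $M\in\mathcal S$ have a singular conic $\ell_1+\ell_2$. There is an exact sequence
\[
0\to M_1\to M\to M_2\to0
\]
with $M_j$ pure of rank 2 on $\ell_j$. If $M$ is annihilated by a linear form, take for $M_1$ any saturated submodule of rank 2. Otherwise take the kernel of the map $M\to M(1)$ given by the equation of $\ell_1$. By Lemma \ref{ext}(1), $\chi(M,M)=-4$. The deformations of $M$ have tangent space $\Ext^1(M,M)$ and obstructions in $\Ext^2(M,M)$. So, by the usual estimate (see \cite[Section 2.A]{HL}),
\[
\dim_M\mathcal S\geq\ext^1(M,M)-\ext^2(M,M)-\hom(M,M)=4.
\]

It therefore suffices to show that the modules with singular conic form a locus of dimension at most 3, since this locus then contains no component of $\mathcal S$. For the modules annihilated by a linear form, this is Lemma \ref{rankfour}. For the others, the stack of extensions of a fixed $M_2$ by a fixed $M_1$ has dimension
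\[
\ext^1(M_2,M_1)-\hom(M_2,M_1)=1+\ext^2(M_2,M_1).
\]
If $\ell_1\neq\ell_2$, the pairs $(M_1,M_2)$ form a stack of dimension $4-2=2$, and by Lemma \ref{ext}(2) the total is 3. If $\ell_1=\ell_2$, they form a stack of dimension $2-2=0$. In this case the equation of the line induces a nonzero map $M_2\to M_1(1)$, and by Lemma \ref{ext}(3) the total is at most 3.
\end{proof}

\begin{rmk}
The components $W_2^i$ are irreducible of dimension 5 \cite{Bea}. So for $m\geq6$ the whole of $\M_{2,e}$ is birational to neither of them, and for $m\geq7$ the dimensions already differ. This case occurs. A general divisor of bidegree $(3,2)$ in $\PP^2\times\PP^2$ is a conic fibration with simple degeneration and $k=9$, and $\td\Delta$ is connected because the divisor has Picard number 2.
\end{rmk}

\end{document}
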